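\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\BvN}{Birkhoff--von Neumann}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\haf}{haf}

\title{Listing the facets of the perfect matching polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds (1965) described the perfect matching polytope of a graph by non-negativity constraints, degree constraints and one inequality for each odd cut. Depending on the graph, the number of odd cut inequalities that are really needed ranges from zero to exponential. The graphs that need none are called \BvN, and their recognition is a well-known problem in the theory of matching covered graphs.

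\smallskip
The odd cuts that define facets have been characterized by Edmonds, Lov\'asz and Pulleyblank (1982) and by Carvalho, Lucchesi and Murty (2004). These results allow one to test a given cut. They do not say how to find the cuts, or how to tell that all of them have been found.

\smallskip
We give a randomized algorithm that lists the facets of the perfect matching polytope of any graph in incremental polynomial time. Thus a minimal linear description of the polytope can be computed in time polynomial in its size. It follows that deciding whether a given linear system defines the polytope is in co-$\mathcal{RP}$. In particular, integrality can be tested for every relaxation that consists of the non-negativity and degree constraints and an explicit list of odd cut inequalities.
\end{abstract}

\tableofcontents

\section{The perfect matching polytope}

We allow parallel edges, but no loops. Throughout, $G:=(V,E)$ is a graph of even order~$n$, and $\Po(G)\subseteq\mathbb{R}^E$ is the convex hull of the incidence vectors of its perfect matchings. A graph with a perfect matching is \emph{matchable}; this includes the null graph. A connected graph with at least one edge is \emph{matching covered} if every edge is in a perfect matching.

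For $X\subseteq V$, we write $\ov X$ for $V\setminus X$, and $\partial(X)$ for the set of edges between $X$ and $\ov X$. If $|X|$ is odd, then $X$ is an \emph{odd set} and $\partial(X)$ is an \emph{odd cut}. The cut is \emph{trivial} if $X$ or $\ov X$ is a singleton. For $x\in\mathbb{R}^E$ and $F\subseteq E$, we put $x(F):=\sum_{e\in F}x(e)$. The vector $x$ is \emph{$1$-regular} if $x(\partial(\{v\}))=1$ for all $v\in V$. Edmonds \cite{edm65} proved the following.

\begin{thm}\label{thm:edmonds}
The polytope $\Po(G)$ consists of the non-negative $1$-regular vectors $x$ that satisfy $x(\partial(X))\ge1$ for every odd set $X$.
\end{thm}

\subsection{\BvN\ graphs}

A graph is \emph{\BvN} if all the odd cut inequalities can be dropped from Theorem~\ref{thm:edmonds}. Bipartite graphs have this property, by the theorem from which the name is taken. The following question was posed by Carvalho, Kothari, Wang and Lin \cite{ckwl20}, and in an equivalent form by Lucchesi, Carvalho, Kothari and Murty \cite{lckm18}.

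\begin{prb}\label{prb:bvn}
Can one decide efficiently whether a graph is \BvN?
\end{prb}

\subsection{Minimal descriptions}

A \emph{minimal description} of a polytope consists of independent equations for its affine hull, together with one inequality for each facet. Problem~\ref{prb:bvn} asks whether a minimal description of $\Po(G)$ needs any odd cut at all. The general question is which odd cuts it needs. As the answer may be exponentially long, the running time has to be measured against the output. For arbitrary polytopes, no output-polynomial algorithm for listing facets is known; see \cite{kp03}.

\begin{prb}\label{prb:list}
Can a minimal description of $\Po(G)$ be computed in time polynomial in its size and the size of $G$? Can one decide efficiently whether a given list of odd cuts suffices to describe $\Po(G)$?
\end{prb}

\subsection{Conformal bicycles}

An \emph{odd conformal bicycle} is a pair of disjoint odd cycles whose deletion leaves a matchable graph. Assign the value $\frac12$ to the edges of the two cycles, the value $1$ to the edges of a perfect matching of the rest, and $0$ to all other edges. The resulting vector is non-negative and $1$-regular, but lies outside $\Po(G)$. By a result of Balas \cite{bal81}, there is no other obstruction.

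\begin{thm}
A matchable graph fails to be \BvN\ precisely when it has an odd conformal bicycle.
\end{thm}

One cannot solve Problem~\ref{prb:list} by running through the bicycles. In Section~\ref{sec:family} we give graphs that have exponentially many of them and need just one odd cut. Our algorithm instead searches for a bicycle that the known facets do not account for, in $G$ and in certain contractions of $G$.

\subsection{Main result}

We first recall what is known. Edmonds, Lov\'asz and Pulleyblank \cite{elp82} determined the dimension and the facets of $\Po(G)$. Carvalho, Lucchesi and Murty \cite{clm04} expressed the facets in terms of separating cuts; see also Abdi and Silina \cite{as25}. Silina \cite{sil25} shows how to pass from a given separating cut to one facet. Problem~\ref{prb:bvn} was solved for planar graphs in \cite{clm06}, and the graphs that are both \BvN\ and PM-compact were determined in \cite{ckwl20}. For edge covers, the analogue of Problem~\ref{prb:bvn} is co-$\mathcal{NP}$-complete, as shown by Ding, Feng and Zang \cite{dfz08}. We know of no earlier algorithm for Problem~\ref{prb:list}.

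\begin{thm}[Main Theorem]\label{thm:main}
There is a randomized algorithm that, given a matchable graph $G$, outputs independent equations for the affine hull of $\Po(G)$, and then a sequence of non-negativity and odd cut inequalities, with the following properties.
\begin{enumerate}[(i)]
\item In every run, each inequality defines a facet of $\Po(G)$, and no two define the same facet.
\item In every run, and for every $t\ge 1$, the algorithm either outputs its $t$-th inequality or stops within time polynomial in $t$ and the size of $G$.
\item With probability at least $1-2^{-n}$, the algorithm stops only when every facet has been listed.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:verify}
The following problem is in co-$\mathcal{RP}$: given a graph $G$ and a system of rational linear inequalities on $\mathbb{R}^E$, decide whether the solution set of the system is $\Po(G)$.
\end{cor}

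Take the non-negativity and degree constraints together with any list of odd cut inequalities. This system defines an integral polytope exactly when it defines $\Po(G)$, so Corollary~\ref{cor:verify} tests its integrality. The empty list gives Problem~\ref{prb:bvn}. Both problems are therefore answered affirmatively for randomized algorithms. We do not obtain deterministic ones.

Randomness is used only to test whether certain polynomials vanish. We evaluate them by computing permanents and hafnians modulo a power of two. This technique goes back to Valiant \cite{val79}, and was applied to disjoint paths by Bj\"orklund and Husfeldt \cite{bh19} and by Hirai and Namba \cite{hn18}. Pant and Singh \cite{ps26} recently used a polynomial identity test to recognize Pfaffian graphs. The new ingredients here are a way of cancelling the contribution of all known facets at once (Section~\ref{sec:chains}), and a proof that polynomially many tests detect any missing facet (Section~\ref{sec:frames}).

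\section{Matching covered graphs}

We write $G/X$ for the graph obtained by shrinking $X$ to one vertex and deleting loops. The graphs $G/X$ and $G/\ov X$ are the \emph{contractions} of the cut $\partial(X)$. Their edges are regarded as edges of $G$.

\subsection{Tight cut decomposition}

An odd cut of a matching covered graph is \emph{tight} if it has exactly one edge in each perfect matching. Both contractions of a tight cut are matching covered. A matching covered graph whose tight cuts are all trivial is a \emph{brace} if it is bipartite, and a \emph{brick} if it is not. By repeatedly contracting nontrivial tight cuts, one decomposes any matching covered graph into bricks and braces in polynomial time \cite{elp82,lov87}. We need two special cases of the dimension formula of \cite{elp82}.

\begin{thm}\label{thm:dim}
If $G$ is bipartite and matching covered, then $\dim\Po(G)=|E|-|V|+1$. If $G$ is a brick, then $\dim\Po(G)=|E|-|V|$, and the affine hull of $\Po(G)$ is the set of $1$-regular vectors.
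\end{thm}

\subsection{Odd facets}

A nonempty face of $\Po(G)$, possibly $\Po(G)$ itself, is \emph{positive} if it lies in no hyperplane $x(e)=0$. An \emph{odd facet} is a facet that is positive. By Theorem~\ref{thm:edmonds}, each odd facet is defined by an odd cut inequality; such cuts are the facet-defining separating cuts of \cite{clm04,as25}. Bipartite graphs have no odd facets.

The next lemma is standard. We include the short proof.

\begin{lem}\label{lem:glue}
Let $C$ be an odd cut of $G$ with contractions $G_1$ and $G_2$, and let $F_i$ be a positive face of $\Po(G_i)$ for $i=1,2$. Let $F_1\odot F_2$ be the set of vectors in $\mathbb{R}^E$ whose restriction to $E(G_i)$ lies in $F_i$ for both $i$. Then $F_1\odot F_2$ is a positive face of $\Po(G)$, it projects onto each $F_i$, and
\[
\dim(F_1\odot F_2)=\dim F_1+\dim F_2-|C|+1 .
\]
\end{lem}
\begin{proof}
The perfect matchings of $G$ with one edge in $C$ are the unions of a perfect matching of $G_1$ and one of $G_2$ that use the same edge of $C$. Convex combinations can be paired up separately for each edge of $C$. Hence $\Po(G_1)\odot\Po(G_2)$ is the face of $\Po(G)$ given by $x(C)=1$, and $F_1\odot F_2$ is a face of it.

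As $F_i$ is positive, its projection to $\mathbb{R}^C$ is the whole standard simplex, of dimension $|C|-1$. So every point of $F_i$ extends to a point of $F_1\odot F_2$, and this face is positive. Over a relative interior point of the simplex, the fibre of $F_i$ has dimension $\dim F_i-|C|+1$. The formula follows.
\end{proof}

\begin{prop}\label{prop:tight}
Let $C$ be a tight cut of a matching covered graph $G$, with contractions $G_1$ and $G_2$. The odd facets of $\Po(G)$ are the sets $F_1\odot\Po(G_2)$ and $\Po(G_1)\odot F_2$, where $F_i$ runs over the odd facets of $\Po(G_i)$. These sets are pairwise distinct.
\end{prop}
\begin{proof}
We have $\Po(G)=\Po(G_1)\odot\Po(G_2)$. By Lemma~\ref{lem:glue}, the stated sets are odd facets, and they are distinguished by their projections. Conversely, the descriptions of $\Po(G_1)$ and $\Po(G_2)$ together describe $\Po(G)$. So each facet of $\Po(G)$ is the inverse image of a facet of some $\Po(G_i)$. If the former is positive, then so is the latter.
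\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The substance of the Main Theorem is the case of bricks. We state that case now and prove it in Section~\ref{sec:bricks}.

\begin{thm}\label{thm:bricks}
There is a randomized algorithm that, given a brick $G$ and $0<\varepsilon<1$, outputs odd cuts that define distinct odd facets of $\Po(G)$. It outputs its $t$-th cut, or stops, within time polynomial in $t$, $\log(1/\varepsilon)$ and the size of $G$. With probability at least $1-\varepsilon$, it lists every odd facet.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The affine hull of a perfect matching polytope can be computed in polynomial time \cite{elp82,gls88}. The face of $\Po(G)$ given by $x(e)=0$ is $\Po(G-e)$. By computing the dimensions of the polytopes $\Po(G-e)$ and $\Po(G-e-f)$, we find which of these faces are facets and which of them coincide. We output one non-negativity inequality for each such facet.

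Now delete the edges that lie in no perfect matching. The polytope is the product of the polytopes of the components, and each component is matching covered. The facets not yet listed correspond to the odd facets of the components. Decompose each component into bricks and braces. By Proposition~\ref{prop:tight}, those facets correspond bijectively to the odd facets of the bricks. An odd cut that defines an odd facet of a brick yields, on expanding the shrunk vertices, an odd cut of $G$ that defines the corresponding facet.

There are fewer than $n$ bricks. Apply Theorem~\ref{thm:bricks} to each in turn, with $\varepsilon:=2^{-n}/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:verify}]
Let $Q$ be the solution set, and let $r$ be the number of inequalities. If $G$ is not matchable, we test whether $Q$ is empty. Otherwise, we check that $\Po(G)\subseteq Q$ by weighted matching, and that $Q$ lies in the affine hull of $\Po(G)$ by linear programming. We reject if either check fails.

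We then run the algorithm of Theorem~\ref{thm:main}. We reject as soon as it outputs an inequality that is not valid for $Q$, and we accept if it stops first. The inequalities that are valid for $Q$ define distinct facets of $Q$, so at most $r+1$ outputs are examined. If $Q=\Po(G)$, we always accept. If $Q\ne\Po(G)$, we accept only when the algorithm misses a facet.
\end{proof}

\section{Bricks}\label{sec:bricks}

In this section $G$ is a brick. We use the following theorem of \cite{elp82}.

\begin{thm}\label{thm:elp}
A graph of order at least four is a brick exactly when the deletion of any two vertices leaves a connected matchable graph.
\end{thm}

It follows that, for $B\subseteq V$ with $|B|\ge2$, the graph $G-B$ has at most $|B|-2$ odd components. For an odd set $X$, put
\[
\ell_X(x):=x(\partial(X))-1 .
\]
This function is non-negative on $\Po(G)$, and it vanishes on all of $\Po(G)$ only when $\partial(X)$ is trivial. We say that a matching \emph{respects} a set $Z$ if it has no edge in $\partial(Z)$.

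\subsection{Blossoms and mates}

A matching is \emph{near-perfect} if it misses exactly one vertex. A graph is \emph{factor-critical} if each vertex is missed by a near-perfect matching. A \emph{blossom} is a set $X\subseteq V$, with $|X|\ge3$, such that $G[X]$ is factor-critical and $2$-connected. We use Gallai's Lemma and the Gallai--Edmonds Theorem in the following forms \cite[Chapter 3]{lp86}.

\begin{thm}\label{thm:ge}
\begin{enumerate}[(i)]
\item A connected graph in which each vertex is missed by some maximum matching is factor-critical.
\item Let $K$ have a near-perfect matching. Let $D$ be the set of vertices missed by some near-perfect matching, let $A$ be the set of their neighbours outside $D$, and let $R$ be the set of the remaining vertices. Then $K[D]$ has $|A|+1$ components, all factor-critical. Each near-perfect matching of $K$ contains a near-perfect matching of each of them. Each nonempty $T\subseteq A$ has neighbours in more than $|T|$ of them.
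\end{enumerate}
\end{thm}

Let $X$ be an odd set such that $G-X$ has a near-perfect matching. Define $D$, $A$ and $R$ for $K:=G-X$. The \emph{mates} of $X$ are the vertex sets of the blocks of those components of $G[D]$ that have more than one vertex. They can be computed in polynomial time.

\begin{lem}\label{lem:mate}
Let $X$ be an odd set.
\begin{enumerate}[(i)]
\item If $Y$ is a mate of $X$, then $Y$ is a blossom and $G-X-Y$ is matchable.
\item If $Y$ is a blossom disjoint from $X$, and $M$ is a perfect matching of $G-X-Y$, then exactly one mate of $X$ includes $Y$, and $M$ respects that mate.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that, if $Y$ is a mate of $X$ and $N$ is a near-perfect matching of $G-X$ that misses a vertex of $Y$, then $N$ respects $Y$. Let $Q$ be the component of $G[D]$ that contains $Y$. By Theorem~\ref{thm:ge}(ii), no edge of $N$ leaves $Q$. An edge of $Q$ that leaves the block $Y$ joins some $c\in Y$ to a component $Q'$ of $Q-c$ that is disjoint from $Y$. Since $Q-c$ is matchable, $Q'$ has even order. So an even number of edges of $N$ leave $Q'$. They are all incident with $c$, and hence there are none.

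Every vertex of $Y$ is missed by some such $N$. Thus $G[Y]$ is factor-critical and $G-X-Y$ is matchable. A block of odd order in a graph without isolated vertices is $2$-connected, and (i) follows.

For (ii), let $y\in Y$, and add to $M$ a near-perfect matching of $G[Y]$ that misses $y$. This gives a near-perfect matching of $G-X$, so $Y\subseteq D$. Being $2$-connected, $G[Y]$ lies in exactly one block of $G[D]$. By the first paragraph, $M$ respects that block.
\end{proof}

\begin{lem}\label{lem:slack}
Let $X$, $D$, $A$ and $R$ be as in the definition of mates. Let $E_1$ be the set of edges with one end in $A$ and the other in $A\cup X$. Let $E_2$ be the set of edges between $R$ and $A\cup X$. For every $1$-regular vector $x$,
\begin{equation}\label{eq:slack}
\ell_X(x)=\sum_{Y\text{ a mate of }X}\ell_Y(x)+2x(E_1)+x(E_2).
\end{equation}
\end{lem}
\begin{proof}
Adding $x(\partial(X))$ to the degree equations of the vertices of $A$ gives
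\[
|A|+x(\partial(X))=\sum_Q x(\partial(Q))+2x(E_1)+x(E_2),
\]
where $Q$ runs over the vertex sets of the $|A|+1$ components of $G[D]$. Therefore $\ell_X(x)=\sum_Q\ell_Q(x)+2x(E_1)+x(E_2)$.

For any odd set $Q$ we have $\ell_Q(x)=|Q|-1-2x(E(G[Q]))$. This is zero for a singleton. Moreover, both $|Q|-1$ and $x(E(G[Q]))$ are additive over the blocks of a connected graph $G[Q]$.
\end{proof}

The next lemma belongs to the ear decomposition theory of factor-critical graphs \cite[Section 5.5]{lp86}. We prove it in the form that we need.

\begin{lem}\label{lem:ear}
Let $Z$ be a blossom.
\begin{enumerate}[(i)]
\item Each edge of $G[Z]$ lies on an odd cycle $C$ of $G[Z]$ such that $G[Z]-V(C)$ is matchable.
\item Let $X\subsetneq Z$ be a blossom such that $G[Z\setminus X]$ is matchable. Then $G[Z]$ has a path $P$, of odd length at least three, that meets $X$ exactly in its two ends and is such that $G[Z\setminus X]-V(P)$ is matchable.
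\end{enumerate}
\end{lem}
\begin{proof}
For $v\in Z$, let $N_v$ be a near-perfect matching of $G[Z]$ that misses $v$. For an edge $uv$, the symmetric difference $N_u\triangle N_v$ contains an even path from $u$ to $v$. This path and the edge form the cycle required in (i).

For (ii), let $M$ be a perfect matching of $G[Z\setminus X]$. Let $K$ be obtained from $G[Z]$ by deleting the edges of $G[X]$. Any $M$-augmenting path of $K$ can serve as $P$. So suppose that $M$ is a maximum matching of $K$.

Fix $u\in X$, and choose $N_u$ to contain $M$. For $w\in Z\setminus X$, follow the path of $N_u\triangle N_w$ from $w$ until it first meets $X$. This is an even $M$-alternating path of $K$ that ends at a vertex missed by $M$. Hence $w$ is missed by some maximum matching of $K$, and so are the vertices of $X$. By Theorem~\ref{thm:ge}(i), each component of $K$ is factor-critical. Each therefore has exactly one vertex missed by $M$, that is, exactly one vertex in $X$. For a component that meets $Z\setminus X$, this is a cut vertex of $G[Z]$, a contradiction.
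\end{proof}

\subsection{Closed pairs}

An ordered pair $(X,Y)$ is \emph{closed} if each of $X$ and $Y$ is a mate of the other. We call $X$ and $Y$ its \emph{cores}. We show that closed pairs represent the odd facets. This recasts the characterization in \cite{elp82,clm04}, and passing from a set to its mates is a version of the refinement of separating cuts by barriers and $2$-separations used in \cite{sil25}.

\begin{lem}\label{lem:closed}
Let $(X,Y)$ be a closed pair.
\begin{enumerate}[(i)]
\item The set $Y$ is the only mate of $X$, and $\ell_X=\ell_Y$ on $\Po(G)$.
\item The graph $K:=G/X/Y$ is bipartite and matching covered.
\item The graphs $G/\ov X$ and $G/\ov Y$ are bricks.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:slack}, we have $\ell_X\ge\ell_Y\ge\ell_X$ on $\Po(G)$. So in \eqref{eq:slack} for $X$, all terms on the right other than $\ell_Y$ vanish on $\Po(G)$. A second mate would give a nontrivial tight cut, which proves (i).

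As $G$ is matching covered, $E_1=E_2=\emptyset$. As $G$ is connected, $R=\emptyset$. By (i), the components of $G[D]$ are $G[Y]$ and isolated vertices. Hence $K$ is a connected bipartite graph. One colour class is the set $\mathcal D$ of these components. The other is $A\cup\{p\}$, where $p$ is the image of $X$. The classes have the same size. For (ii), it suffices to show that $|N(S)|>|S|$ for each nonempty proper subset $S$ of $\mathcal D$, where $N(S)$ is its set of neighbours in $K$.

Suppose first that $p\notin N(S)$. The members of $S$ are then odd components of $G-N(S)$, and this graph also contains $X$. By Theorem~\ref{thm:elp}, $|N(S)|\ge2$ and $|S|\le|N(S)|-2$. Suppose next that $p\in N(S)$, and put $T:=A\setminus N(S)$. All neighbours of $T$ lie in $\mathcal D\setminus S$. So $|T|<|\mathcal D|-|S|$, by Theorem~\ref{thm:ge}(ii) if $T\neq\emptyset$ and trivially otherwise. Thus $|N(S)|=|\mathcal D|-|T|>|S|$.

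For (iii), we apply Theorem~\ref{thm:elp} to $G':=G/\ov X$, whose shrunk vertex we call $c$. For $u\in X$, the graph $G'-c-u$ is connected and matchable because $X$ is a blossom. Let $u$ and $v$ be distinct vertices of $X$. Then $G'-u-v$ is connected, because $G-u-v$ is. If it is not matchable, Tutte's Theorem gives a set $B\supseteq\{u,v\}$ such that $G'-B$ has more than $|B|-2$ odd components. If $c\notin B$, then $G-B$ has at least as many odd components, which is impossible. If $c\in B$, then $B\setminus\{c,u\}$ violates Tutte's condition in the matchable graph $G[X]-u$. The same argument applies to $G/\ov Y$.
\end{proof}

\begin{thm}\label{thm:facets}
For each closed pair $(X,Y)$, the inequality $\ell_X\ge0$ defines an odd facet of $\Po(G)$. Each odd facet arises from exactly one closed pair, up to the order of its cores.
\end{thm}
\begin{proof}
Let $(X,Y)$ be closed, and let $K:=G/X/Y$. Apply Lemma~\ref{lem:glue} first to $\Po(K)$ and $\Po(G/\ov Y)$, and then to the resulting face and $\Po(G/\ov X)$. We obtain a positive face of $\Po(G)$ on which $\ell_X=0$. The three graphs have in total $|V|+4$ vertices and $|E|+|\partial(X)|+|\partial(Y)|$ edges. By Theorem~\ref{thm:dim} and Lemma~\ref{lem:closed}, the face has dimension $|E|-(|V|+4)+1+2=|E|-|V|-1$. Since $\ell_X$ does not vanish on all of $\Po(G)$, it defines an odd facet.

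\smallskip
Now let $F$ be an odd facet, and let $X$ be an odd set that defines it. Some perfect matching has just one edge in $\partial(X)$, so $G-X$ has a near-perfect matching. Each term of \eqref{eq:slack} vanishes on $F$. As $F$ is positive, $E_1=E_2=\emptyset$, and hence $X$ has a mate. For each mate $Y$, the cut $\partial(Y)$ is nontrivial and $\ell_Y$ vanishes on $F$. So each mate of $X$ also defines $F$.

We may therefore choose a blossom $X$ that defines $F$, and a mate $Y$ of $X$, with $|X|+|Y|$ as large as possible. By Lemma~\ref{lem:mate}, some mate of $Y$ includes $X$. By our choice, that mate equals $X$. Thus $(X,Y)$ is closed.

\smallskip
Finally, let the closed pairs $(X,Y)$ and $(X',Y')$ define the same facet. By Theorem~\ref{thm:dim}, there is a $\lambda>0$ such that $\ell_{X'}=\lambda\ell_X$ on all $1$-regular vectors. Take odd cycles in $G[X]$ and $G[Y]$ as in Lemma~\ref{lem:ear}(i), and perfect matchings of the rest of $G[X]$, of the rest of $G[Y]$, and of $G-X-Y$. Let $z$ be the vector that is $\frac12$ on the cycles, $1$ on the matchings and $0$ elsewhere. Then $\ell_X(z)=-1$. So the minimum of $\ell_X$ over non-negative $1$-regular vectors is $-1$. The same holds for $\ell_{X'}$, and hence $\lambda=1$.

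It follows that $z(\partial(X'))=0$ for each such $z$. Any edge of $G[X]$ or $G[Y]$ can be put on one of the cycles. So each of $X$ and $Y$ is either included in $X'$ or disjoint from it. Being odd, $X'$ contains one of the two cycles of $z$, and we may assume that $X\subseteq X'$. By symmetry, $X'$ is included in $X$ or disjoint from it. Hence $X'=X$, and $Y'=Y$ by Lemma~\ref{lem:closed}(i).
\end{proof}

\subsection{The least closed pair}

A \emph{triple} $(S,T,M)$ consists of disjoint blossoms $S$ and $T$ and a perfect matching $M$ of $G-S-T$. A closed pair $(Z,Z')$ \emph{covers} the triple if $S\subseteq Z$, $T\cap Z=\emptyset$ and $M$ respects $Z$. Many closed pairs may cover one triple. The closure argument for Galois connections shows that one of them is least.

\begin{lem}\label{lem:least}
Let $(S,T,M)$ be a triple.
\begin{enumerate}[(i)]
\item If $(Z,Z')$ covers the triple, then $T\subseteq Z'$ and $M$ respects $Z'$.
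\item One can compute in polynomial time a closed pair $(U,U')$ that covers the triple, such that $U\subseteq Z$ and $Z'\subseteq U'$ whenever $(Z,Z')$ covers the triple.
\end{enumerate}
\end{lem}
\begin{proof}
We repeatedly use the following consequence of Lemma~\ref{lem:mate}(ii). Let $W$ and $W'$ be disjoint blossoms, both respected by $M$, whose union includes $S\cup T$. The edges of $M$ outside $W\cup W'$ form a perfect matching of $G-W-W'$. Hence $W'$ lies in a unique mate of $W$, and $M$ respects that mate.

Taking $(W,W'):=(Z,T)$ gives (i), since $Z'$ is the only mate of $Z$.

For (ii), let $U'$ be the mate of $S$ that includes $T$. Let $U$ be the mate of $U'$ that includes $S$. Let $U''$ be the mate of $U$ that includes $U'$. The matching $M$ respects all three sets. Since $U''$ is disjoint from $S$, it lies in a mate of $S$. That mate includes $T$, so it is $U'$. Thus $U''=U'$, and $(U,U')$ is a closed pair that covers the triple.

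Let $(Z,Z')$ cover the triple. By (i), $Z'$ lies in a mate of $S$ that includes $T$, so $Z'\subseteq U'$. In particular, $U$ is disjoint from $Z'$. Hence $U$ lies in a mate of $Z'$, and the only such mate is $Z$.
\end{proof}

We call $(U,U')$ the \emph{least closed pair} of the triple.

\subsection{Frames}\label{sec:frames}

Closed pairs are not affected by parallel edges, so from now on we assume that $G$ is simple. Let $\Li$ be a set of closed pairs that contains $(Z',Z)$ whenever it contains $(Z,Z')$. It represents the facets found so far. A \emph{seed} is either a singleton or a core of a member of $\Li$.

A \emph{frame} consists of disjoint seeds $X$ and $Y$, edges $e_1,e_2$ from $X$ to $V\setminus(X\cup Y)$, and edges $f_1,f_2$ from $Y$ to $V\setminus(X\cup Y)$. We require that $e_1$ and $e_2$ have distinct ends outside $X$, and also distinct ends in $X$ unless $|X|=1$. We require the same of $f_1$, $f_2$ and $Y$. There are at most $(n+|\Li|)^2n^8$ frames.

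The \emph{graph of the frame} is the simple graph $H$ obtained from $G-X-Y$ by adding a vertex $p$ incident with $e_1$ and $e_2$, and a vertex $q$ incident with $f_1$ and $f_2$. These two vertices stand for $X$ and $Y$. A \emph{configuration} is a spanning subgraph of $H$ whose components are two odd cycles and any number of single edges, and in which both $p$ and $q$ lie on cycles. They may lie on the same cycle.

A configuration determines a triple $(S,T,M)$. Let $C$ be its cycle through $p$, let $C'$ be its other cycle, and let $M$ be its set of single edges. We obtain $S$ from $V(C)$, and $T$ from $V(C')$, by replacing $p$ with $X$ and $q$ with $Y$.

To see that $S$ and $T$ are blossoms, start with a $2$-connected factor-critical graph. Replace a vertex of degree two by another such graph, attaching the two edges to distinct vertices. The result is still $2$-connected. It is also factor-critical: match the original graph first, and then complete the matching inside the inserted graph. Apply this step for $p$ and for $q$, unless the seed is a singleton. We now speak of a configuration being covered, and of its least closed pair, meaning those of its triple.

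\begin{prop}\label{prop:frames}
If some closed pair is missing from $\Li$, then some frame has a configuration that is covered by no member of $\Li$.
\end{prop}
\begin{proof}
A \emph{bracket} for a closed pair $(Z,Z')$ is a pair of seeds $(X,Y)$ such that $X\subsetneq Z$, $Y\subsetneq Z'$, and both $G[Z\setminus X]$ and $G[Z'\setminus Y]$ are matchable. Every closed pair has a bracket made of singletons. Choose a closed pair $(Z,Z')\notin\Li$, and a bracket $(X,Y)$ for it, with $|X|+|Y|$ as large as possible.

If $X$ is a singleton, Lemma~\ref{lem:ear}(i) gives an odd cycle through it in $G[Z]$. Otherwise, Lemma~\ref{lem:ear}(ii) gives an odd path in $G[Z]$ with its ends in $X$. Let $S$ consist of $X$ and the vertices of this cycle or path. Both $G[S\setminus X]$ and $G[Z\setminus S]$ are matchable, and $S\neq X$. Obtain $T$ from $Y$ and $Z'$ in the same way. Let $M$ be the union of perfect matchings of $G[Z\setminus S]$, $G[Z'\setminus T]$ and $G-Z-Z'$.

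The edges by which the two cycles or paths leave $X$ and $Y$ define a frame. The triple $(S,T,M)$ comes from a configuration of this frame, and $(Z,Z')$ covers it. Let $(U,U')$ be its least closed pair. Suppose, for a contradiction, that the triple is covered by some $(W,W')\in\Li$. Recall that a closed pair is determined by either of its cores.

\medskip\noindent
{\bf Case 1:} $(U,U')\in\Li$.

\smallskip\noindent
Then $U$ is a seed, and $X\subsetneq S\subseteq U\subsetneq Z$. Since $M$ respects $U$ and $Z$, it contains a perfect matching of $G[Z\setminus U]$. So $(U,Y)$ is a bracket for $(Z,Z')$, and $|U|>|X|$. This contradicts our choice.

\medskip\noindent
{\bf Case 2:} $(U,U')\notin\Li$.

\smallskip\noindent
By Lemma~\ref{lem:least}, $Y\subsetneq T\subseteq W'\subsetneq U'$, and $M$ contains a perfect matching of $G[U'\setminus W']$. Also $X\subsetneq U$. The graph $G[U\setminus X]$ is matchable, because $G[S\setminus X]$ is matchable and $M$ contains a perfect matching of $G[U\setminus S]$. So $(X,W')$ is a bracket for the missing pair $(U,U')$, and $|W'|>|Y|$. This also contradicts our choice.
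\end{proof}

\subsection{Counting chains}\label{sec:chains}

Fix a frame, with seeds $X$ and $Y$ and graph $H$. We construct a polynomial in which the configurations whose least closed pair is already known cancel.

Take a variable $a_e$ for each edge $e$ of $H$. Let $J$ be a subgraph of $H$ whose components are cycles and single edges. Its \emph{monomial} $a^J$ has a factor $a_e$ for each edge on a cycle, and a factor $a_e^2$ for each single edge. For $W\subseteq V(H)$ and $j\in\{0,1,2\}$, let $\phi_j(W)$ be the sum of $a^J$ over those spanning subgraphs $J$ of $H[W]$ whose components are $j$ odd cycles and any number of single edges. We take coefficients in $\mathbb{F}_2$.

Let $\mathcal Z$ be the family of those cores $Z$ of members of $\Li$ such that $X\subseteq Z$, and either $Y\subseteq Z$ or $Y\cap Z=\emptyset$. We regard each $Z\in\mathcal Z$ as a subset of $V(H)$. It contains $p$ and has odd size. Define
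\[
\Delta:=\phi_2(V(H))+\sum_{Z_1\subsetneq\dots\subsetneq Z_r}
\phi_1(Z_1)\,\Bigl(\prod_{i=2}^{r}\phi_0(Z_i\setminus Z_{i-1})\Bigr)\,\phi_1(V(H)\setminus Z_r),
\]
where the sum is over all nonempty chains in $\mathcal Z$. Let $\Gamma$ be the sum of those terms of $\Delta$ that are divisible by $a_{e_1}a_{e_2}a_{f_1}a_{f_2}$.

Each monomial of $\Delta$ belongs to a spanning subgraph of $H$ with exactly two cycles, both odd. Divisibility by the four variables means that $p$ and $q$ lie on cycles. So each monomial of $\Gamma$ is the monomial of a configuration, and $\Gamma$ has degree at most $n$.

The cancellation rests on a familiar fact from the theory of M\"obius functions \cite{rot64}: a finite partially ordered set with a least element has an even number of chains.

\begin{lem}\label{lem:cancel}
Let $J$ be a configuration.
\begin{enumerate}[(i)]
\item If no member of $\Li$ covers $J$, then $a^J$ has coefficient $1$ in $\Gamma$.
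\item If the least closed pair of $J$ is in $\Li$, then $a^J$ has coefficient $0$ in $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal Z_J$ be the family of sets $Z\in\mathcal Z$ such that no edge of $J$ leaves $Z$. Such a set contains the cycle through $p$. Having odd size, it avoids the other cycle. Hence $\mathcal Z_J$ consists precisely of the first cores of the members of $\Li$ that cover $J$.

A chain contributes $a^J$ to $\Delta$ if and only if all its members lie in $\mathcal Z_J$, and it then contributes $a^J$ once. The term $\phi_2(V(H))$ contributes $a^J$ once more. So the coefficient of $a^J$ is the parity of the number of chains in $\mathcal Z_J$, the empty chain included.

In case (i), the empty chain is the only one. In case (ii), $\mathcal Z_J$ has a least member $U$, by Lemma~\ref{lem:least}. Inserting or deleting $U$ pairs up the chains.
\end{proof}

To evaluate $\Gamma$ we use the following result of Hirai and Namba \cite[Theorem 2.1]{hn18}. The \emph{hafnian} of a symmetric matrix $(b_{uv})$ of even order is the sum of the products $\prod_{uv\in N}b_{uv}$, over all partitions $N$ of its index set into pairs.

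\begin{thm}\label{thm:haf}
Fix $k\ge 1$. Given a symmetric matrix of even order, with zero diagonal and with entries in $\mathbb{Z}[\tau]$, one can compute its hafnian modulo $2^k$ in time polynomial in the order of the matrix and the degree of its entries.
\end{thm}

This also covers permanents, since $\per B=\haf\left(\begin{smallmatrix}0&B\\B^{\mathsf T}&0\end{smallmatrix}\right)$.

\begin{lem}\label{lem:eval}
Suppose that each variable $a_e$ is given a value in $\mathbb{F}_2[\tau]$ of degree less than $d$. Then the value of $\Gamma$ can be computed in time polynomial in $n$, $d$ and $|\Li|$.
\end{lem}
\begin{proof}
Let $B_W$ be the adjacency matrix of $H[W]$, with $a_e$ in the two positions of each edge $e$. For a subgraph $J$, let $c(J)$ be its number of cycles. Over the integers,
\[
\per B_W=\sum_J2^{c(J)}a^J ,
\]
where $J$ runs over the spanning subgraphs of $H[W]$ whose components are cycles and single edges. This holds because each cycle has two orientations. If $|W|$ is even, then $(\haf B_W)^2$ is the same sum restricted to the subgraphs with no odd cycle, because each even cycle has two perfect matchings.

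The number of odd cycles of $J$ has the parity of $|W|$. Therefore, modulo two,
\[
\phi_0(W)\equiv\per B_W,\qquad
\phi_2(W)\equiv\tfrac14\bigl(\per B_W-(\haf B_W)^2\bigr)\qquad\text{if $|W|$ is even,}
\]
and $\phi_1(W)\equiv\frac12\per B_W$ if $|W|$ is odd. Lift the given values to $\mathbb{Z}[\tau]$ with coefficients $0$ and $1$. Theorem~\ref{thm:haf}, with $k=3$, then evaluates each of these polynomials.

For $Z\in\mathcal Z$, in order of increasing size, compute
\[
\psi(Z):=\phi_1(Z)+\sum_{W\in\mathcal Z,\ W\subsetneq Z}\psi(W)\,\phi_0(Z\setminus W).
\]
Then $\Delta=\phi_2(V(H))+\sum_{Z\in\mathcal Z}\psi(Z)\,\phi_1(V(H)\setminus Z)$. Finally, by inclusion and exclusion, $\Gamma$ is the sum of the sixteen polynomials obtained from $\Delta$ by setting a subset of $a_{e_1},a_{e_2},a_{f_1},a_{f_2}$ to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bricks}}

\begin{proof}
To \emph{test} a polynomial, we give its variables independent uniformly random values in $\mathbb{F}_2[\tau]$ of degree less than $d$, and we report whether the result is zero. By the Schwartz--Zippel Lemma \cite{sch80}, a nonzero polynomial of degree at most $n$ is reported as zero with probability at most $n/2^d$.

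We begin with $\Li:=\emptyset$ and repeat the following round.
\begin{enumerate}
\item Test the polynomial $\Gamma$ of every frame. If all are reported as zero, stop. Otherwise, fix a frame whose polynomial is reported as nonzero.
\item Go through the edges $e$ of the graph of this frame. Set $a_e$ permanently to zero whenever the polynomial that results is still reported as nonzero.
\item Check that the edges whose variables remain form a configuration, and that its least closed pair $(U,U')$ is not in $\Li$. If either check fails, stop. Otherwise, output $\partial(U)$, and add $(U,U')$ and $(U',U)$ to $\Li$.
\end{enumerate}

By Theorem~\ref{thm:facets}, the cuts output in any run define distinct odd facets. By Lemmas~\ref{lem:least} and~\ref{lem:eval}, the $t$-th round takes time polynomial in $n$, $d$ and $t$.

Suppose that no test errs, and that $\Li$ omits a closed pair at the start of a round. By Proposition~\ref{prop:frames} and Lemma~\ref{lem:cancel}(i), some frame has $\Gamma\ne0$. So we do not stop in Step~1. The polynomial left after Step~2 is nonzero, and each remaining variable divides each of its monomials. The remaining edges thus form a configuration with coefficient $1$ in $\Gamma$. By Lemma~\ref{lem:cancel}(ii), its least closed pair is not in $\Li$. So we do not stop in Step~3 either. Hence, if no test errs, every closed pair is found, and by Theorem~\ref{thm:facets} every odd facet is listed.

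There are at most $2^n$ closed pairs, so the whole run makes $2^{O(n)}$ tests. For a suitable $d=O(n+\log(1/\varepsilon))$, the probability that any test errs is at most $\varepsilon$.
\end{proof}

\subsection{An infinite family}\label{sec:family}

We end with bricks in which a single odd facet accounts for exponentially many bicycles.

Let $k\ge2$. The M\"obius ladder $L_k$ consists of two paths $u_1\dots u_{2k}$ and $v_1\dots v_{2k}$, the \emph{rungs} $u_iv_i$, and the edges $u_1v_{2k}$ and $v_1u_{2k}$. It is a cubic brick \cite{lckm18}. Take two copies of $L_k-u_1$, with vertex sets $X$ and $\ov X$. Join the three vertices of degree two in one copy to those in the other by a matching, so that the two copies of $v_1$ are not joined to each other. Call the resulting graph $G_k$. Both contractions of $\partial(X)$ are copies of $L_k$.

\begin{prop}
The graph $G_k$ is a cubic brick of order $8k-2$. It has at least $4^{k-1}$ odd conformal bicycles, and $\Po(G_k)$ has exactly one odd facet.
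\end{prop}
\begin{proof}
Since $L_k$ is a brick, $L_k-u_1$ is factor-critical and $2$-connected. Deleting one vertex from each of $X$ and $\ov X$ therefore leaves a matchable graph. This graph is connected, as one of the three edges of $\partial(X)$ survives. If both deleted vertices are on the same side, we apply Theorem~\ref{thm:elp} to the contraction that contains them and expand the other side. Thus $G_k$ is a brick, and $(X,\ov X)$ is a closed pair.

The graph $L_k-u_1$ has a Hamilton cycle that uses all its rungs. For any set of indices $i$ with $1\le i\le k-1$, we may instead omit the rungs $u_{2i}v_{2i}$ and $u_{2i+1}v_{2i+1}$. Each omission leaves two adjacent vertices off the cycle. This gives $2^{k-1}$ odd cycles on each side, and $4^{k-1}$ odd conformal bicycles.

The edges of $L_k$ other than the rungs form $2k$ pairs, one between each two cyclically consecutive rungs. Any two of these pairs form a cut, so a cycle meets all the pairs with the same parity. Deleting $u_1v_{2k}$ and $v_1u_{2k}$ leaves a bipartite graph in which each of these two edges joins vertices of the same colour. So the common parity is the parity of the cycle. An odd cycle thus meets every rung, and it contains a rung because it has $2k$ other edges. An even cycle contains both edges of some pair, and hence both ends of a rung. Consequently, an odd cycle of $L_k$ meets every cycle.

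Consider an odd conformal bicycle of $G_k$. If one of its cycles used edges of $\partial(X)$, the other would lie on one side. Contracting the opposite side would give a cycle of $L_k$ disjoint from an odd cycle. So neither cycle uses an edge of $\partial(X)$, and they lie on different sides. Each meets the rung $u_1v_1$ of its ladder, so each contains a copy of $v_1$. A perfect matching of the remaining vertices can therefore use at most one edge of $\partial(X)$, and by parity it uses none.

Now let $(U,U')$ be any closed pair. By Lemma~\ref{lem:ear}(i), each edge inside $U$ or $U'$ lies on a cycle of an odd conformal bicycle whose cycles are in $U$ and $U'$. So we may assume that $U\subseteq X$ and $U'\subseteq\ov X$. By the previous paragraph, a perfect matching of $G_k-U-U'$ respects $X$. Hence $G_k-X-U'$ is matchable. By Lemma~\ref{lem:mate}(ii), $X$ lies in the only mate of $U'$, which is $U$. Thus $(U,U')=(X,\ov X)$, and Theorem~\ref{thm:facets} gives the result.
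\end{proof}

\begin{thebibliography}{99}
\bibitem{as25} A.~Abdi and O.~Silina. Integral bases, perfect matchings, and the Petersen graph. arXiv:2508.15602, 2025.
\bibitem{bal81} E.~Balas. Integer and fractional matchings. \emph{Ann. Discrete Math.} 11 (1981), 1--13.
\bibitem{bh19} A.~Bj\"orklund and T.~Husfeldt. Shortest two disjoint paths in polynomial time. \emph{SIAM J. Comput.} 48 (2019), 1698--1710.
\bibitem{ckwl20} M.~H.~de Carvalho, N.~Kothari, X.~Wang and Y.~Lin. Birkhoff--von Neumann graphs that are PM-compact. \emph{SIAM J. Discrete Math.} 34 (2020); arXiv:1807.07339.
\bibitem{clm04} M.~H.~de Carvalho, C.~L.~Lucchesi and U.~S.~R.~Murty. The perfect matching polytope and solid bricks. \emph{J. Combin. Theory Ser. B} 92 (2004), 319--324.
\bibitem{clm06} M.~H.~de Carvalho, C.~L.~Lucchesi and U.~S.~R.~Murty. How to build a brick. \emph{Discrete Math.} 306 (2006), 2383--2410.
\bibitem{dfz08} G.~Ding, L.~Feng and W.~Zang. The complexity of recognizing linear systems with certain integrality properties. \emph{Math. Program.} 114 (2008), 321--334.
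\bibitem{edm65} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 125--130.
\bibitem{elp82} J.~Edmonds, L.~Lov\'asz and W.~R.~Pulleyblank. Brick decompositions and the matching rank of graphs. \emph{Combinatorica} 2 (1982), 247--274.
\bibitem{gls88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{hn18} H.~Hirai and H.~Namba. Shortest $(A+B)$-path packing via hafnian. \emph{Algorithmica} 80 (2018); arXiv:1603.08073.
\bibitem{kp03} V.~Kaibel and M.~E.~Pfetsch. Some algorithmic problems in polytope theory. In \emph{Algebra, Geometry, and Software Systems}, Springer, 2003, 23--47.
\bibitem{lov87} L.~Lov\'asz. Matching structure and the matching lattice. \emph{J. Combin. Theory Ser. B} 43 (1987), 187--222.
\bibitem{lp86} L.~Lov\'asz and M.~D.~Plummer. \emph{Matching Theory}. North-Holland, 1986.
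\bibitem{lckm18} C.~L.~Lucchesi, M.~H.~de Carvalho, N.~Kothari and U.~S.~R.~Murty. On two unsolved problems concerning matching covered graphs. \emph{SIAM J. Discrete Math.} 32 (2018); arXiv:1705.09428.
\bibitem{ps26} P.~Pant and R.~Singh. Pfaffian recognition is in coRP. arXiv:2610.29817, 2026.
\bibitem{rot64} G.-C.~Rota. On the foundations of combinatorial theory I. Theory of M\"obius functions. \emph{Z. Wahrscheinlichkeitstheorie} 2 (1964), 340--368.
\bibitem{sch80} J.~T.~Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27 (1980), 701--717.
\bibitem{sil25} O.~Silina. A polyhedral perspective on the perfect matching lattice. arXiv:2511.03863, 2025.
\bibitem{val79} L.~G.~Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8 (1979), 189--201.
\end{thebibliography}

\end{document}
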